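\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4-2}

\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue,breaklinks}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Wi}{W_{\rm irr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Nonlinear response of the irreversible work:\\ sharp radius of convergence and optimal resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

Nonlinear response theory expresses the irreversible work as a formal series in the parameter perturbation $\delta\lambda$, and its truncations can be negative. Here I determine where this series converges and how to use it beyond that region. For overdamped Brownian motions and Arrhenius master equations driven by a bounded perturbation of range $\Omega$, I prove that it converges for $\beta\Omega|\delta\lambda|<\pi/2$, uniformly in the switching time and in the system. The constant $\pi/2$ cannot be increased. Rewritten in powers of $\tanh(\beta\Omega\delta\lambda/2)$, the series converges uniformly for every real $\delta\lambda$, and no other use of the same coefficients has a better geometric rate in the worst case. For a finite relaxation time and monotone protocols, the relative error is also uniformly small. The approximations then obey the Second Law of Thermodynamics from an order that depends on neither the protocol nor the switching time. I also give the generalized relaxation functions, which contain no free constants, together with solvable examples and a procedure for the calculation.

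\end{abstract}

\maketitle

\section{Introduction}

Linear response theory gives the irreversible work of a weakly driven process in terms of one equilibrium relaxation function~\cite{kubo}. To reach stronger drivings, it is natural to add higher orders in the parameter perturbation. This is useful only if the error decreases with the order, and does so for fast and slow processes alike. For thermally isolated systems the higher orders can diverge with the switching time~\cite{naze2022series}.

For isothermal processes, Naz\'e~\cite{naze2023} proposed an expansion built on the cumulants of the work~\cite{jarzynski1997} and on generalized relaxation functions, with constants chosen so that these functions vanish at long times. That construction assumes that the multi-time distribution factorizes, which, taken literally, leaves the work without fluctuations. Convergence is not addressed, and the test on a concrete system is left open. Nonlinear response functions of Markov processes are known formally~\cite{diezemann2012}, and D'Ambrosia, Zhong and DeWeese~\cite{dambrosia} recently obtained the Volterra kernels of the excess work at all orders from step responses. They found that the truncations can predict arbitrarily negative excess work. Concerning validity, there are rigorous justifications of linear response~\cite{hairer2010,gao2024} and a self-consistency criterion for weak driving~\cite{naze2026}. I know of no earlier result that gives the radius of convergence of the series uniformly in the switching time, or that controls its error at strong driving.

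Here I solve both problems for Markovian heat baths and bounded perturbations. In terms of the dimensionless perturbation $x=\beta\Omega\delta\lambda$, the irreversible work is holomorphic in the strip $|\im x|<\pi/2$, with a bound that does not deteriorate with the switching time, the number of degrees of freedom or the relaxation time [Eq.~\eqref{eq:main}]. This gives the radius $\pi/2$ and a resummation valid at any driving strength [Eq.~\eqref{eq:error}]. A matching lower bound on the work turns the error into a relative one and yields the Second Law [Eq.~\eqref{eq:relative}]. Two-level systems show that the radius and the rate of the resummation are both optimal [Eq.~\eqref{eq:minimax}]. Underdamped motions are treated as well, with constants that depend on the system.

Several of the tools are classical. Complex multiples of elliptic operators were studied in Ref.~\cite{duong1999}, and the comparison of a driven evolution with a frozen one goes back to Kato and Tanabe~\cite{kato1962}. Resummation by conformal mapping is standard, and it is optimal among \emph{all} analytic functions on a given domain~\cite{costin2022}. What has to be found here is the domain, and optimality has to be shown among physical systems. The latter is related to the extrapolation of completely monotone functions~\cite{brown2024}.

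\section{Preliminaries}

A classical system with energy $\mathcal{H}_0+\lambda(t)\mathcal{H}_1$ is in contact with a bath at temperature $\beta^{-1}$. It starts in the canonical distribution $\rho_c$ at $\lambda_0$, and $\lambda(t)=\lambda_0+g(t)\delta\lambda$. The protocol $g$ is right-continuous, with $g=0$ for $t<0$, $g=1$ for $t\ge\tau$, $|g|\le1$ and total variation at most $\ell$. Jumps are allowed, and monotone protocols have $\ell=1$. The irreversible work is
\be
\Wi=\int\langle\mathcal{H}_1\rangle(t)\,d\lambda(t)-\Delta F.
\ee
Where Ref.~\cite{naze2023} uses Liouville's equation and assumes decorrelation, I describe the bath by one of two standard models.
\begin{itemize}
\item[(B)] Overdamped Brownian motion in $\mathbb{R}^d$ or on a torus, with a constant positive definite diffusion matrix $D$. The potentials are smooth, and $\mathcal{H}_1$ and its gradient are bounded.
\item[(M)] A master equation on finitely many states, not necessarily irreducible. The rate from $i$ to $j$ is $k_{ij}\exp\{-\beta(\lambda-\lambda_0)[B_{ij}-\mathcal{H}_1(i)]\}$, where $\rho_c(i)k_{ij}$ and the barrier couplings $B_{ij}$ are symmetric in $i,j$.
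\end{itemize}

Let $\Omega$ be the length of an interval containing the values of $\mathcal{H}_1$ and, in case (M), of $B_{ij}$. Subtracting its midpoint from these quantities changes neither the dynamics nor $\Wi$. I therefore write
\be
\mathcal{H}_1=\Omega v,\qquad B_{ij}=\Omega\tilde v_{ij},\qquad |v|,|\tilde v_{ij}|\le\tfrac12,\qquad x=\beta\Omega\delta\lambda,\qquad u(t)=xg(t).
\ee
Averages in $\rho_c$ are denoted by $\langle\cdot\rangle_0$, and $\|f\|^2=\langle|f|^2\rangle_0$. Distributions are represented by their densities $r$ with respect to $\rho_c$. The canonical one is $p_u=e^{-uv}/Z(u)$, with $Z(u)=\langle e^{-uv}\rangle_0$, and its averages are denoted by $\langle\cdot\rangle_u$. In particular, $\beta\Delta F=-\ln Z(x)$.

The two models are described, respectively, by the closed forms
\be
\E_u(f,h)=\big\langle e^{-uv}\,\nabla f\cdot D\nabla\bar h\big\rangle_0,\qquad
\E_u(f,h)=\frac12\sum_{i,j}\rho_c(i)k_{ij}\,e^{-u\tilde v_{ij}}(f_i-f_j)(\bar h_i-\bar h_j),
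\label{eq:forms}
\ee
whose domains do not depend on $u$. In both cases the evolution is
\be
\partial_t r=-G_{u(t)}r,\qquad \langle\bar h\,G_ur\rangle_0=\E_u(e^{uv}r,h).
\ee
At fixed $u$, the propagator $S_u(t)=e^{-tG_u}$ conserves $\langle r\rangle_0$ and leaves $p_u$ invariant. I write $\|\cdot\|_\perp$ for the norm of an operator restricted to $\langle r\rangle_0=0$.

Finally, let $\sigma^2=\Var_0 v>0$, and let $\gamma\ge0$ be the spectral gap at $\lambda_0$, that is, the largest constant with $\E_0(f,f)\ge\gamma\Var_0f$. The case $\gamma=0$ is allowed. The protocol will enter the estimates through
\be
Q_\gamma[g]=\iint e^{-\gamma|t-t'|}\,|dg(t)|\,|dg(t')|\le\ell^2 .
\ee
If $\gamma>0$ and $g$ is absolutely continuous, Young's inequality gives $Q_\gamma\le(2/\gamma)\int\dot g^2dt$, which is of order $1/\tau$ for a protocol of fixed smooth shape. The Fourier transform of the kernel is $2\gamma/(\gamma^2+\omega^2)$, from which
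\be
Q_{c\gamma}[g]\le Q_\gamma[g]/c\qquad(0<c\le1).
\label{eq:Qscale}
\ee

\section{Relaxation under a complex perturbation}
\label{sec:complex}

The convergence of a power series is decided in the complex plane. Consider then a constant complex $u$ with $|\im u|\le\pi/2-\eta$, where $0<\eta\le\pi/2$. Take $s=|s|e^{i\alpha}\neq0$ with $|\alpha|\le\alpha_0=\pi/2+\eta/2$. Writing $r=e^{-uv}f$, the equation $(s+G_u)r=\varphi$ becomes
\be
s\langle e^{-uv}f\bar h\rangle_0+\E_u(f,h)=\langle\varphi\bar h\rangle_0\quad\text{for all }h.
\label{eq:weak}
\ee
The weights $e^{-uv}$ and $e^{-u\tilde v}$ have phases of modulus at most $|\im u|/2$. Put $h=f$ and multiply by $e^{-i\alpha/2}$. Every integrand on the left then has a phase of modulus at most $(|\alpha|+|\im u|)/2\le\pi/2-\eta/4$, so
\be
\re\Big\{e^{-i\alpha/2}\big[s\langle e^{-uv}|f|^2\rangle_0+\E_u(f,f)\big]\Big\}\ge\sin(\eta/4)\Big[|s|\big\langle|e^{-uv}||f|^2\big\rangle_0+\E_{\re u}(f,f)\Big].
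\label{eq:coercive}
\ee
By the Lax--Milgram theorem, Eq.~\eqref{eq:weak} has a unique solution, which is holomorphic in $u$. Combining Eq.~\eqref{eq:coercive} with $\langle|\varphi f|\rangle_0^2\le\langle|e^{uv}||\varphi|^2\rangle_0\langle|e^{-uv}||f|^2\rangle_0$ and $|e^{\pm uv}|\le e^{|\re u|/2}$, one has
\be
\|(s+G_u)^{-1}\|\le\frac{e^{|\re u|/2}}{|s|\sin(\eta/4)}.
\ee
Hence $-G_u$ generates an analytic semigroup, given by $S_u(t)=(2\pi i)^{-1}\int e^{st}(s+G_u)^{-1}ds$~\cite{pazy1983}. Choose as contour the rays $\arg s=\pm\alpha_0$, joined by an arc of radius $1/t$. This shows that $S_u(t)$ is holomorphic in the strip $|\im u|<\pi/2$, with
\be
\|S_u(t)\|\le\frac{e^{|\re u|/2}}{\pi\sin(\eta/4)}\left[\frac{1}{\sin(\eta/2)}+e\,\alpha_0\right]\le\frac{17\,e^{|\re u|/2}}{\eta^2}\qquad(t\ge0).
\label{eq:frozen}
\ee
Observe that neither the time nor any property of the system appears in this bound.

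A gap adds decay. For real $u$, the weights in $\E_u$ and in $\langle e^{-uv}|f|^2\rangle_0$ lie between $e^{-|u|/2}$ and $e^{|u|/2}$. The gap at $u$ is thus at least $\gamma e^{-|u|}$, as in Ref.~\cite{holley1987}. Since $G_u$ is self-adjoint for the norm $\langle|r|^2/p_u\rangle_0^{1/2}$,
\be
\|S_u(t)\|_\perp\le e^{|u|/2}\exp(-\gamma e^{-|u|}t)\qquad(u\in\mathbb{R}).
\label{eq:realdecay}
\ee
Now fix a rectangle $\D=\{|\re u|\le X,\ |\im u|\le Y\}$ with $Y<\pi/2$, and two larger ones $\D'$, $\D''$ in the strip, each containing the previous one in its interior. On the upper half of $\D''$, the function $\ln\|S_u(t)\|_\perp$ is subharmonic. It is bounded through Eq.~\eqref{eq:frozen} everywhere, and through Eq.~\eqref{eq:realdecay} on the real side. The harmonic measure of that side has a positive lower bound on the upper half of $\D'$, and the lower half is treated in the same way. The two-constants theorem~\cite{ransford1995} on $\D'$, followed by Cauchy's estimate on $\D$, gives
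\be
\|S_u(t)\|_\perp\le Me^{-c\gamma t},\qquad\|\partial_uS_u(t)\|_\perp\le M'e^{-c\gamma t}\qquad(u\in\D),
\label{eq:decay}
\ee
where $M\ge1$, $M'$ and $c\in(0,1]$ depend only on $\D$. With $\gamma$ replaced by zero, the same bounds hold for the unrestricted norm.

\section{Nonlinear response of the irreversible work}
\label{sec:response}

Consider first a staircase process, in which $u$ jumps by $\epsilon_k$ at times $t_1<\dots<t_n$. The jumps may be complex. I assume that $u_k=\epsilon_1+\dots+\epsilon_k$ stays in $\D$ and that $\sum_k|\epsilon_k|\le L$, and I set $u_0=0$. The propagator from $t_j$ to $t_k$ is
\be
U_{kj}=S_{u_{k-1}}(t_k-t_{k-1})\cdots S_{u_j}(t_{j+1}-t_j),\qquad U_{kk}=1,
\ee
and the irreversible work is
\be
\beta\Wi=\sum_{k=1}^n\epsilon_k\langle v\,U_{k1}1\rangle_0+\ln Z(u_n).
\label{eq:stair}
\ee
This expression is holomorphic in the jumps, because $\re Z(u)\ge e^{-|\re u|/2}/\sqrt2$ in the strip.

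Bounding $U_{kj}$ factor by factor would cost a power $M^{k-j}$. To avoid it, define $T_l=U_{kl}S_{u_{l-1}}(t_l-t_j)$ for $j<l\le k$. Then $T_{j+1}=U_{kj}$ and $T_{l+1}=U_{kl}S_{u_l}(t_l-t_j)$. Summing the differences $T_{l+1}-T_l$,
\be
U_{kj}=S_{u_{k-1}}(t_k-t_j)-\sum_{l=j+1}^{k-1}U_{kl}\big[S_{u_l}(t_l-t_j)-S_{u_{l-1}}(t_l-t_j)\big].
\ee
By Eq.~\eqref{eq:decay} and the convexity of $\D$, the numbers $N_j=e^{c\gamma(t_k-t_j)}\|U_{kj}\|_\perp$ satisfy $N_j\le M+M'\sum_{j<l<k}|\epsilon_l|N_l$. Backward induction gives $N_j\le M\prod_{j<l<k}(1+M'|\epsilon_l|)$, and therefore
\be
\|U_{kj}\|_\perp\le Me^{M'L}e^{-c\gamma(t_k-t_j)}.
\label{eq:U}
\ee
In the same manner, $\|U_{kj}\|\le Me^{M'L}$. The number of jumps has disappeared.

The lag $\delta_k=U_{k1}1-p_{u_{k-1}}$ obeys $\delta_1=0$ and $\delta_{k+1}=S_{u_k}(t_{k+1}-t_k)(\delta_k+p_{u_{k-1}}-p_{u_k})$. Solving this recursion, and using $(\ln Z)'(u)=-\langle v\rangle_u$, Eq.~\eqref{eq:stair} turns into
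\be
\beta\Wi=-\sum_{j<k}\epsilon_k\big\langle(v-\langle v\rangle_0)\,U_{kj}(p_{u_j}-p_{u_{j-1}})\big\rangle_0+\sum_k\epsilon_k^2\int_0^1(1-y)(\ln Z)''(u_{k-1}+y\epsilon_k)\,dy.
\ee
On $\D$ one has $|p_u|\le P=\sqrt2e^X$. Since $\partial_up_u=-(v-\langle v\rangle_u)p_u$, it follows that $\|\partial_up_u\|\le(P+P^2)\sigma$ and $|(\ln Z)''|\le(P+P^2)\sigma^2$. The differences $p_{u_j}-p_{u_{j-1}}$ have zero average, so Eq.~\eqref{eq:U} applies:
\be
|\beta\Wi|\le(P+P^2)Me^{M'L}\sigma^2\sum_{j,k}|\epsilon_j||\epsilon_k|\,e^{-c\gamma|t_k-t_j|}.
\label{eq:stairbound}
\ee

For a general protocol, let $g_n$ be the staircase equal to $g(k\tau/n)$ on $[k\tau/n,(k+1)\tau/n)$. It has $|g_n|\le1$ and variation at most $\ell$, and it tends to $g$ in $L^2$. The measure $dg_n$ is obtained by displacing the mass of $dg$ by at most $\tau/n$, so $Q_\gamma[g_n]\le e^{2\gamma\tau/n}Q_\gamma[g]$. For real $x$, the average $\langle v\rangle(t)$ is continuous, and it is the uniform limit on $[0,\tau]$ of its staircase versions. In case (M) this follows from Duhamel's formula. In case (B), Girsanov's theorem bounds the relative entropy of the two path measures by a constant times $\int(g_n-g)^2dt$, and Pinsker's inequality applies. Thus $\Wi[g_n]\to\Wi[g]$ on the real axis.

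For $z\in\D$, the staircases $u=zg_n$ stay in $\D$ and satisfy Eq.~\eqref{eq:stairbound} with $L=(X+Y)\ell$. By Vitali's theorem, their works converge locally uniformly in the whole strip. Using Eq.~\eqref{eq:Qscale}, I arrive at the main estimate. \emph{For every system (B) or (M) and every protocol, $\Wi$ extends to a holomorphic function in $|\im z|<\pi/2$, and}
\be
|\beta\Wi(z)|\le C\sigma^2|z|^2\,Q_\gamma[g]\qquad(z\in\D),
\label{eq:main}
\ee
\emph{where $C$ depends only on $\D$ and $\ell$.}

Cauchy's estimate now controls the response series. For every $R<\pi/2$,
\be
\beta\Wi=\sum_{m=2}^\infty a_mx^m,\qquad|a_m|\le C_{R,\ell}\,\sigma^2Q_\gamma[g]\,R^{-m}.
\label{eq:series}
\ee
\emph{The series converges for $\beta\Omega|\delta\lambda|<\pi/2$, uniformly in the system and in the switching time.} If $\gamma>0$, every order vanishes at least as $1/\tau$ for smooth protocols of fixed shape. This proves, for these models, the long-time behavior that Ref.~\cite{naze2023} aimed at.

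The strip contains the whole real axis, so one can go further. The variable
\be
\xi=\tanh(x/2)
\ee
maps the strip conformally onto the unit disk. Substitute $x=2\operatorname{artanh}\xi$ in Eq.~\eqref{eq:series} and keep the powers of $\xi$ up to order $N$:
\be
\mathcal{W}_N=\sum_{n=2}^Nb_n\xi^n,\qquad b_n=\sum_{m=2}^na_m\,[\xi^n](2\operatorname{artanh}\xi)^m,
\label{eq:resum}
\ee
where $[\xi^n]$ extracts the coefficient of $\xi^n$. The first terms are
\be
b_2=4a_2,\qquad b_3=8a_3,\qquad b_4=16a_4+\tfrac83a_2,\qquad b_5=32a_5+8a_3.
\ee
Observe that $\mathcal{W}_N$ requires only $a_2,\dots,a_N$. For any $\xi_0<1$, the preimage of the disk $|\xi|\le\xi_0$ lies in some rectangle $\D$. Equation~\eqref{eq:main} then gives $|b_n|\le C_{\xi_0,\ell}\,\sigma^2Q_\gamma[g]\,\xi_0^{-n}$. Therefore, \emph{for every real $x$ and every $\xi_0\in(|\xi|,1)$,}
\be
|\beta\Wi-\mathcal{W}_N|\le C_{\xi_0,\ell}\,\sigma^2Q_\gamma[g]\,\frac{(|\xi|/\xi_0)^{N+1}}{1-|\xi|/\xi_0}.
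\label{eq:error}
\ee
The response coefficients at $\lambda_0$ thus determine the irreversible work at any driving strength. Since $\sigma^2\le1/4$ and $Q_\gamma\le\ell^2$, the error is small for all systems and switching times at once.

The cumulants of the work behave in the same way. For a staircase, the $n$-th moment of $\beta W$ is a sum of terms $\epsilon_{k_1}\cdots\epsilon_{k_n}\langle vU\cdots vU1\rangle_0$, so it is bounded by $(LMe^{M'L}/2)^n$. The same passage to the limit shows that each cumulant is holomorphic in the strip, with a bound on $\D$ that depends only on $n$, $\D$ and $\ell$. Its series in $x$ and in $\xi$ therefore converge uniformly in the same ranges.

\section{Agreement with the Second Law}

A small absolute error does not guarantee a positive result, because $\Wi$ itself is small for slow processes. A lower bound proportional to $Q_\gamma$ is needed. In this section $x$ is real, $g$ is monotone and $\gamma>0$. I define
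\be
\Gamma=\E_0(v,v)/\sigma^2\ge\gamma,
\ee
which is the initial decay rate of the linear relaxation function. It is enough to treat staircases, since both $\Wi$ and $Q_\gamma$ pass to the limit.

Let $h=r/p_u$ and $I(t)=\E_u(h,h)/Z(u)$. A jump $\epsilon$ multiplies $h$ by a function with values in $[e^{-|\epsilon|},e^{|\epsilon|}]$. Between jumps $h$ obeys the maximum principle. Hence $e^{-|x|}\le h\le e^{|x|}$.

The relative entropy $\langle h\ln h\rangle_u$ starts at zero. At the $k$-th jump it changes by $\epsilon_k\langle v\rangle(t_k)+\ln[Z(u_k)/Z(u_{k-1})]$, and these changes add up to $\beta\Wi$. Between jumps, and after the last one, it decreases at the rate $\E_u(h,\ln h)/Z(u)\ge e^{-|x|}I$. As it is never negative,
\be
\beta\Wi\ge e^{-|x|}\int_0^\infty I(t)\,dt.
\label{eq:entropy}
\ee

Now put $F(t)=\langle v\rangle(t)$ and $d(t)=F(t)-\langle v\rangle_{u(t)}$. Then $\dot F=-\E_u(h,v)/Z(u)$, while $d$ is the covariance of $h$ and $v$ in the canonical state at $u$. Comparing the weights with those at $u=0$,
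\be
e^{-|x|}\sigma^2\le\Var_uv\le e^{|x|}\sigma^2,\qquad\E_u(v,v)/Z(u)\le e^{|x|}\Gamma\sigma^2,\qquad\Var_uh\le e^{|x|}I/\gamma.
\label{eq:compare}
\ee
The Cauchy--Schwarz inequality gives $\dot F^2\le e^{|x|}\Gamma\sigma^2I$ and $\gamma^2d^2\le e^{2|x|}\gamma\sigma^2I$. With Eq.~\eqref{eq:entropy},
\be
J:=\int(\dot F^2+\gamma^2d^2)\,dt\le2e^{3|x|}\Gamma\sigma^2\beta\Wi.
\label{eq:J}
\ee

The equilibrium average $\langle v\rangle_{u(t)}=F-d$ is monotone in time, because $\partial_u\langle v\rangle_u=-\Var_uv$. Let $\mu$ be the absolute value of its increment measure. By Eq.~\eqref{eq:compare}, $\mu\ge e^{-|x|}\sigma^2|x|\,dg$. Define $\phi(t)=\int e^{-\gamma|t-t'|}d\mu(t')$ and $q=\int\phi\,d\mu$. From $\gamma^2\phi-\ddot\phi=2\gamma\mu$ one has $\int(\phi^2+\dot\phi^2/\gamma^2)dt=2q/\gamma$. An integration by parts over the real line leads to
\be
q=\left|\int(\phi\dot F+\dot\phi\,d)\,dt\right|\le\sqrt{2qJ/\gamma}.
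\ee
Thus $J\ge\gamma q/2\ge\gamma e^{-2|x|}\sigma^4x^2Q_\gamma[g]/2$, and Eq.~\eqref{eq:J} gives
\be
\beta\Wi\ge\frac{\gamma}{4\Gamma}\,e^{-5|x|}\sigma^2x^2\,Q_\gamma[g].
\label{eq:lower}
\ee

Divide Eq.~\eqref{eq:error} by this bound and use $x^2\ge4\xi^2$. The protocol cancels. \emph{For every real $x\neq0$, every monotone protocol and every switching time,}
\be
\left|\frac{\mathcal{W}_N}{\beta\Wi}-1\right|\le\varepsilon_N:=C'_{\xi_0}\,\frac{\Gamma}{\gamma}\,e^{5|x|}\,\frac{(|\xi|/\xi_0)^{N-1}}{1-|\xi|/\xi_0},
\label{eq:relative}
\ee
\emph{where $C'_{\xi_0}$ depends only on $\xi_0\in(|\xi|,1)$.}

As soon as $\varepsilon_N<1$, the approximation $\mathcal{W}_N$ is positive for all these processes simultaneously. The order needed depends only on $x$ and $\Gamma/\gamma$, and grows at most logarithmically in the latter. This also removes, for monotone protocols, the obstacle to optimization found in Ref.~\cite{dambrosia}. Indeed, a protocol that minimizes $\mathcal{W}_N$ at given $\tau$ dissipates at most $(1+\varepsilon_N)/(1-\varepsilon_N)$ times the true minimum in that class.

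\section{Generalized relaxation functions}

It remains to express the coefficients $a_m$ through properties of the system at $\lambda_0$. I use step responses, as in Ref.~\cite{dambrosia}. Consider the process with jumps $\epsilon_1,\dots,\epsilon_m$ at arbitrary times $t_1,\dots,t_m$, where coincident jumps are added, and define
\be
\Psi_m(t_1,\dots,t_m)=\partial_{\epsilon_1}\cdots\partial_{\epsilon_m}\,\beta\Wi\big|_{\epsilon=0}.
\ee
This function is symmetric. It is also continuous: for real jumps the work is continuous in the times, by the argument used above for $g_n$, and Vitali's theorem transfers this to the derivatives.

For a staircase, a repeated derivative in one jump equals a mixed derivative in coincident jumps. Taylor's formula then gives
\be
a_m=\frac1{m!}\int\!\cdots\!\int\Psi_m(t_1,\dots,t_m)\,dg(t_1)\cdots dg(t_m).
\label{eq:am}
\ee
The limit $g_n\to g$ extends this formula to every protocol.

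Order the times and put $\Delta_j=t_{j+1}-t_j\ge0$. Only the last term of the sum in Eq.~\eqref{eq:stair} depends on $\epsilon_m$, so
\be
\Psi_m=\partial_{\epsilon_1}\cdots\partial_{\epsilon_{m-1}}\big\langle v\,S_{u_{m-1}}(\Delta_{m-1})\cdots S_{u_1}(\Delta_1)1\big\rangle_0\Big|_{\epsilon=0}+(-1)^m\mathcal{C}_m,
\label{eq:psi}
\ee
where $\mathcal{C}_m$ is the $m$-th cumulant of $v$ in $\rho_c$. The additive constant is therefore not a matter of choice. The derivatives of $S_u$ at $u=0$ are the terms of the Dyson series, which involve only the unperturbed propagator. For $m=2$ one recovers linear response, $\Psi_2=\langle v(t_1)v(t_2)\rangle_0-\langle v\rangle_0^2$.

The decay of these functions can now be proved. Since $S_up_u=p_u$, Eq.~\eqref{eq:psi} is the mixed derivative of
\be
\big\langle v\,S_{u_{m-1}}(\Delta_{m-1})\,(U_{m-1,1}1-p_{u_{m-1}})\big\rangle_0,
\ee
in which the last factor has zero average. On the polydisk $|\epsilon_j|\le1/m$, Eqs.~\eqref{eq:decay} and \eqref{eq:U} apply with $X=Y=L=1$. Cauchy's estimate yields
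\be
|\Psi_m|\le C\,m^{m-1}e^{-c\gamma\Delta_{m-1}},
\ee
with absolute constants $C$ and $c$. Decay in the earlier intervals does not hold in general, as the first example shows.

\section{Examples}

\subsection{Two-level system}

Take two states with $v=\pm1/2$ and a barrier with $\tilde v=-1/2$. The rate from $+$ to $-$ is $\nu e^u$, and the reverse rate is $\nu\chi$, with $\nu,\chi>0$. The population of the state $+$ relaxes at the rate $\nu(e^u+\chi)$ to $n(u)=\chi/(\chi+e^u)$. With $\Lambda=\nu(1+\chi)$ and $\sigma^2=\chi/(1+\chi)^2$, Eq.~\eqref{eq:psi} gives
\be
\Psi_2=\sigma^2e^{-\Lambda\Delta_1},\qquad
\Psi_3=-\sigma^2e^{-\Lambda\Delta_2}\left[\frac{1-\chi}{1+\chi}+\nu\Delta_2\big(1+e^{-\Lambda\Delta_1}\big)\right].
\ee
Observe that $\Psi_3$ does not vanish for $\Delta_1\to\infty$. It tends to the derivative of $\Psi_2$ with respect to the reference value of $u$, as expected for a system that has equilibrated after the first jump.

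Consider the monotone protocol that jumps to $g_1\in(0,1)$ at $t=0$ and to $1$ at $t=\tau$. Its exact irreversible work is
\be
\beta\Wi=A(x)+B(x)\exp\big[-\nu\tau(e^{g_1x}+\chi)\big],
\label{eq:twolevel}
\ee
\be
A(x)=g_1x\,n(0)+(1-g_1)x\,n(g_1x)+\ln\frac{1+\chi e^{-x}}{1+\chi},\qquad B(x)=(1-g_1)x\,[n(0)-n(g_1x)].
\ee
Both $A$ and $B$ are holomorphic in $|x|<\pi$.

Given $R>\pi/2$, choose $\theta$ with $\pi/2<\theta<\min(R,\pi)$. Then choose $g_1$ with $g_1\theta>\pi/2$, and $\chi<|\cos(g_1\theta)|$. At $x=i\theta$ one has $B\neq0$ and $\re(e^{g_1x}+\chi)<0$, so Eq.~\eqref{eq:twolevel} is unbounded as $\tau\to\infty$. This would be impossible if $|a_m|R^m$ were bounded in $m$ and $\tau$. Therefore, \emph{the radius $\pi/2$ in Eq.~\eqref{eq:series} cannot be increased.} It is the size of the imaginary perturbation at which an Arrhenius factor stops producing decay.

Since $\chi$ can be arbitrarily small, this failure occurs with $\sigma|x|$ as small as one wishes. The condition $\sigma|x|\ll1$, proposed for linear response in Ref.~\cite{naze2026}, does not by itself ensure uniform convergence.

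\subsection{Two-level systems with random barriers}

Let $E_N(x)$ be the smallest worst-case error with which $\beta\Wi(x)$ can be estimated from $a_2,\dots,a_N$. The estimate may be any function of these numbers, of $x$ and of the protocol, so Pad\'e and Borel methods are included. The worst case is taken over all systems (B) and (M) and all monotone protocols. Equation~\eqref{eq:error} gives $\limsup_NE_N^{1/N}\le\tanh(|x|/2)$.

For the converse, let the rate $\nu$ in the previous example be drawn at random once and for all, with $\chi$ fixed. If its law has finite support, this is a reducible system of type (M). Its work is
\be
\beta\Wi=A(x)+B(x)\int e^{-sy}\,d\mathcal{P}(y),\qquad s=\frac{e^{g_1x}+\chi}{1+\chi},
\ee
where $\mathcal{P}$ is the law of $y=(1+\chi)\nu\tau$. I look for two laws that the first $N$ orders cannot distinguish. In terms of the Laguerre polynomials, define $f_N(y)=e^{-y}[L_N(2y)+L_{N+1}(2y)]$, whose Laplace transform is
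\be
\int_0^\infty e^{-sy}f_N(y)\,dy=\frac{2s(s-1)^N}{(s+1)^{N+2}}.
\label{eq:laplace}
\ee
This vanishes at $s=0$, so the positive and negative parts of $f_N$ have the same mass. That mass is at most $N+3$, because the Cauchy--Schwarz inequality and the Laguerre recurrence give
\be
\left(\int_0^\infty e^{-y}|L_n(2y)|\,dy\right)^2\le\int_0^\infty(1+y)^2e^{-2y}L_n(2y)^2\,dy=\frac{3n^2+7n+5}{4}\le(n+2)^2.
\ee

Normalize the two parts to probability laws $\mathcal{P}_\pm$. By Richter's theorem~\cite{richter1957}, a probability law can be replaced by one with finite support without changing the averages of finitely many integrable functions. I apply it to $y^je^{-y}$, with $0\le j\le N$, and to $e^{-sy}$ at the chosen $x\neq0$.

Since $s-1=O(x)$ and $B=O(x^2)$, Eq.~\eqref{eq:laplace} shows that the two resulting systems have the same $a_2,\dots,a_N$. Any estimate misses one of their works by at least half the difference, so
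\be
E_N(x)\ge\frac{|B(x)|\,s}{(N+3)(s+1)^2}\left|\frac{s-1}{s+1}\right|^N,\qquad\frac{s-1}{s+1}=\frac{e^{g_1x}-1}{e^{g_1x}+1+2\chi}.
\ee
Take the $N$-th root and let $N\to\infty$. Then let $g_1\to1$ and $\chi\to0$. One concludes that
\be
\lim_{N\to\infty}E_N(x)^{1/N}=\tanh(|x|/2).
\label{eq:minimax}
\ee
\emph{At every driving strength, the resummation~\eqref{eq:resum} attains the best possible geometric rate.}

\subsection{Underdamped Brownian motion}

The structure~\eqref{eq:forms} entered the main estimate only through Eq.~\eqref{eq:decay}. A weaker version of that bound survives inertia. Consider Kramers' equation with positive friction and smooth potentials with bounded Hessians. Assume that $\mathcal{H}_1$ and its gradient are bounded, and that the canonical distribution of positions satisfies a Poincar\'e inequality at $\lambda_0$, and hence at every $\lambda$~\cite{holley1987}. Under these conditions the hypocoercivity theorem of Ref.~\cite{dolbeault2015} states that $\|S_u(t)\|_\perp$ decays exponentially for each real $u$.

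Girsanov's theorem gives
\be
\langle\varphi\,S_u(t)r\rangle_0=\mathbb{E}\left[r(Y_0)\,\varphi(Y_t)\,e^{uK_t-u^2[K]_t/2}\right],
\ee
where $Y_t$ is the stationary unperturbed process in phase space, and $K_t$ is a martingale with quadratic variation $[K]_t\le c_1t$. By the Cauchy--Schwarz inequality, this formula defines $S_u(t)$ as an entire function of $u$, with $\|S_u(t)\|\le e^{c_1|u|^2t/2}$. The semigroup law, the conservation of $\langle r\rangle_0$ and the invariance of $p_u$ persist by analytic continuation.

For each real $u$, choose $T$ with $\|S_u(T)\|_\perp\le1/4$. This norm stays below $1/2$ in a complex neighborhood of $u$, where the semigroup law then gives exponential decay. By compactness and Cauchy's estimate, Eq.~\eqref{eq:decay} holds on a thin rectangle around any real interval $[-X,X]$, with some positive rate in place of $c\gamma$.

The derivation of Eq.~\eqref{eq:main} applies unchanged on this rectangle. Replace $\tanh(x/2)$ by a conformal map of its interior onto the unit disk that fixes the origin. \emph{The resummed series again converges geometrically at any prescribed real $x$, uniformly in $\tau$ and in the protocols of variation at most $\ell$.} Here the map and the constants depend on the system, and I claim neither optimality nor the bound~\eqref{eq:lower}.

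\section{Procedure to calculate the irreversible work at any driving strength}

For systems (B) and (M), the approximation of order $N$ is obtained as follows.
\begin{itemize}
\item Find the range $\Omega$, and compute $x=\beta\Omega\delta\lambda$ and $\xi=\tanh(x/2)$;
\item Obtain $\Psi_2,\dots,\Psi_N$ from the unperturbed dynamics with Eq.~\eqref{eq:psi};
\item Integrate them along the protocol with Eq.~\eqref{eq:am}, which gives $a_2,\dots,a_N$;
\item Convert these coefficients into $b_2,\dots,b_N$ with Eq.~\eqref{eq:resum};
\item Take $\mathcal{W}_N/\beta$ as the irreversible work, with the errors~\eqref{eq:error} and, for monotone protocols with $\gamma>0$, \eqref{eq:relative}.
\end{itemize}
The relaxation functions are computed once and serve for all protocols, switching times and driving strengths.

\section{Final remarks}

For Markovian isothermal processes with bounded perturbations, the nonlinear response of the irreversible work is a convergent theory. The plain series converges uniformly for $\beta\Omega|\delta\lambda|<\pi/2$, and this constant is sharp. After a change of variable, it converges at every driving strength with the optimal rate $\tanh(\beta\Omega|\delta\lambda|/2)$. For a finite relaxation time and monotone protocols, the Second Law follows from a bound on the relative error.

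Some limitations remain. The prefactors are universal but crude, since $e^{M'L}$ is very large, so the bounds are sharp in their rates and not as numerical error bars at low order. Positivity is guaranteed from a certain order on, and not at every order. Optimality was shown for the class (B) and (M) as a whole, by means of master equations, and a particular system may converge faster. The range $\Omega$ grows with the size of the system when the perturbation is extensive, and unbounded perturbations, such as the stiffness of a harmonic trap, are not covered. Extending the results to these cases and to baths with memory is left open.

\begin{thebibliography}{99}

\bibitem{kubo} R. Kubo, M. Toda, and N. Hashitsume, \emph{Statistical Physics II: Nonequilibrium Statistical Mechanics} (Springer, Berlin, 1985).

\bibitem{naze2022series} P. Naz\'e and M. V. S. Bonan\c{c}a, Series expansion of the excess work using nonlinear response theory, arXiv:2110.07325.

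\bibitem{naze2023} P. Naz\'e, Nonlinear response of the irreversible work via generalized relaxation functions, arXiv:2309.14573.

\bibitem{jarzynski1997} C. Jarzynski, Nonequilibrium equality for free energy differences, Phys. Rev. Lett. \textbf{78}, 2690 (1997).

\bibitem{diezemann2012} G. Diezemann, Nonlinear response theory for Markov processes: Simple models for glassy relaxation, arXiv:1203.1785.

\bibitem{dambrosia} S. D'Ambrosia, A. Zhong, and M. R. DeWeese, Higher-order response theory in optimal stochastic thermodynamics, arXiv:2512.24540.

\bibitem{hairer2010} M. Hairer and A. J. Majda, A simple framework to justify linear response theory, Nonlinearity \textbf{23}, 909 (2010).

\bibitem{gao2024} Y. Gao, J.-G. Liu, and Z. Liu, Some properties on the reversibility and the linear response theory of Langevin dynamics, arXiv:2408.13600.

\bibitem{naze2026} P. Naz\'e, A self-consistent criterion for the range of validity of weakly driven processes, arXiv:2602.14700.

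\bibitem{duong1999} X. T. Duong and E. M. Ouhabaz, Complex multiplicative perturbations of elliptic operators: heat kernel bounds and holomorphic functional calculus, Differential Integral Equations \textbf{12}, 395 (1999).

\bibitem{kato1962} T. Kato and H. Tanabe, On the abstract evolution equation, Osaka Math. J. \textbf{14}, 107 (1962).

\bibitem{costin2022} O. Costin and G. V. Dunne, Uniformization and constructive analytic continuation of Taylor series, arXiv:2009.01962.

\bibitem{brown2024} H. J. Brown and Y. Grabovsky, On feasibility of extrapolation of completely monotone functions, arXiv:2401.15178.

\bibitem{pazy1983} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations} (Springer, New York, 1983).

\bibitem{holley1987} R. Holley and D. Stroock, Logarithmic Sobolev inequalities and stochastic Ising models, J. Stat. Phys. \textbf{46}, 1159 (1987).

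\bibitem{ransford1995} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995).

\bibitem{richter1957} H. Richter, Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten, Bl\"atter der DGVFM \textbf{3}, 147 (1957).

\bibitem{dolbeault2015} J. Dolbeault, C. Mouhot, and C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, Trans. Amer. Math. Soc. \textbf{367}, 3807 (2015).

\end{thebibliography}

\end{document}
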